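\documentclass[11pt]{article}
\usepackage{latexsym, amssymb, amsmath, amsthm}

\def \F {{\mathbb F}}
\def \Z {{\mathbb Z}}
\def \R {{\mathbb R}}
\def \Var {{\rm Var}}
\def \rk {{\rm rk}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newtheorem{corollary}{Corollary}

\begin{document}

\begin{center}
{\Large \bf There are $p^{p^{n/2+o(n)}}$ weakly regular bent functions\\[.2em] from $\F_p^n$ to $\F_p^{n/2}$}\\[1em]
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The logarithm of the number of bent functions from $\F_p^n$ to $\F_p^{n/2}$ is at least $p^{n/2}$, whereas the
known upper bounds have the form $p^{n-o(n)}$. In this paper we close this gap for the functions with weakly
regular components in odd characteristic: the logarithm of their number is $p^{n/2+o(n)}$. More generally, we
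obtain the upper bound $p^{n-m+o(n)}$ for every output dimension $m\le n/2$. The reason is that a function whose
components have bent duals satisfies a three-term identity, which allows us to reconstruct it from very few
values. The same method gives the upper bound $2^{n-m/2+o(n)}$ for all Boolean $(n,m)$-bent functions, and
$2^{n/2+o(n)}$ for almost bent functions. For planar functions with weakly regular components of prescribed signs,
the bound drops to $n^{O(\log n)}$ for fixed $p$.
\end{abstract}

\section{Introduction}

Let $p$ be a prime, let $V$ and $W$ be vector spaces over $\F_p$ of dimensions $n$ and $m$, each with a
nondegenerate inner product, and put $q=p^n$, $M=p^m$, $\epsilon=e^{2\pi i/p}$. A function $f:V\rightarrow\F_p$ is
{\it bent} if all its Walsh coefficients
\[ \widehat{f}(b)=\sum_{x\in V}\epsilon^{f(x)-\langle b,x\rangle} \]
have absolute value $\sqrt{q}$. For odd $p$, let $g=\sum_{t\in\F_p}\epsilon^{t^2}$ be the quadratic Gauss sum, so
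that $g^2=(-1)^{(p-1)/2}p$. The Walsh coefficients of a bent function then have the form (see \cite{hk})
\begin{equation}
\label{dual}
\widehat{f}(b)=\pm g^n\epsilon^{f^*(b)},
\end{equation}
which defines the {\it dual} $f^*$. If the sign in $(\ref{dual})$ is the same for all $b$, then $f$ is
{\it weakly regular}, and in this case $f^*$ is a weakly regular bent function too \cite{hk}. Following
\cite{cmp13}, we say that $f$ is {\it dual-bent} if $f^*$ is bent. \c Ce\c smelio\u glu, Meidl and Pott \cite{cmp}
constructed infinitely many bent functions which are not dual-bent, and suggested that such functions are not
exceptional. This leads to the question of how restrictive weak regularity and dual-bentness are, that is, how
many functions have these properties.

We study this question for vectorial functions. A function $F:V\rightarrow W$ is {\it $(n,m)$-bent} if all its
components $F_\lambda=\langle\lambda,F\rangle$, $\lambda\ne 0$, are bent. Equivalently, $F(x+a)-F(x)$ is balanced
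for every $a\ne 0$. For $p=2$ this forces $m\le n/2$ \cite{ny}. For odd $p$ also $m=n$ is possible, and then $F$ is
called {\it planar}. We call $F$ {\it weakly regular} if all its components are. This covers the
Maiorana-McFarland, partial spread and quadratic functions, and all known planar functions. Other vectorial bent
functions are constructed in \cite{cmp20}.

The known bounds on the number of bent functions are exponentially far apart. For Boolean bent functions, the
binary logarithm of this number is at least of order $n2^{n/2}$ \cite{ptt,ha} and at most
$(\frac{11}{32}+o(1))2^n$ \cite{po}. For odd $p$, Hou's degree bound \cite{hou} gives an upper bound of order
$p^n$ for the logarithm. Boolean vectorial bent functions in six variables have been enumerated \cite{pp}. In
general, the only upper bounds for vectorial bent functions which we know come from applying the above bounds to
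each coordinate. For the logarithm they leave the whole range between the exponents $n/2$ and $n$ open.

The aim of this paper is to show that for weakly regular $(n,n/2)$-bent functions in odd characteristic the true
exponent is $n/2$, and to improve the exponent $n$ for several other classes. With $N$ denoting the number of
functions in the class, we prove the following.
\begin{center}
\begin{tabular}{ll}
class & upper bound on $\log_p\log_p N$ \\ \hline
$p$ odd, weakly regular, $m\le n/2$ & $n-m+o(n)$, sharp for $m=n/2$ \\
$p$ odd, weakly regular, $m> n/2$ & $n/2+o(n)$ \\
$p$ odd, dual-bent components, $m\le n/2$ & $n-m/4+o(n)$ \\
$p=2$, all $(n,m)$-bent functions & $n-m/2+o(n)$ \\
$p=2$, almost bent functions & $n/2+o(n)$ \\
weakly regular planar, prescribed signs, $p$ fixed & $O(\log^2 n)$ \\
all planar functions & $2n/3+o(n)$
\end{tabular}
\end{center}
We count by giving short descriptions, as is also done in \cite{po}. Our descriptions rest on recovering a value
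from randomly chosen other values, an idea from self-correction and locally decodable codes \cite{blr,kt}.

In Section \ref{sec2} we derive an identity for dual-bent functions. In Section \ref{sec3} we prove a general
reconstruction theorem, and in Section \ref{sec4} we apply it to vectorial bent functions. Section \ref{sec5}
deals with planar functions. All implied constants are absolute unless we say that $p$ is fixed.

\section{A three-term identity}
\label{sec2}

In this section $p$ is odd. The following lemma is a reformulation of the relation $f^{**}(x)=f(-x)$, for which
see \cite{hk} in the weakly regular case and \cite{op} in the dual-bent case. We include a short proof.
\begin{lemma}
\label{three}
Let $f:V\rightarrow\F_p$ be dual-bent. Then for every $x\in V$
\[ \sum_{a\in V}\epsilon^{f(x+a)+f(x-a)-2f(x)}=\pm g^n. \]
If $f$ is weakly regular, then the sign does not depend on $x$.
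\end{lemma}
{\it Proof.}
Let $\gamma$ be the automorphism of $\Z[\epsilon]$ with $\gamma(\epsilon)=\epsilon^2$, and recall that
$\gamma(g)=\pm g$. By Fourier inversion and $(\ref{dual})$,
\[ \sum_{a\in V}\epsilon^{f(x+a)+f(x-a)}=\frac{1}{q}\sum_{b\in V}\widehat{f}(b)^2\epsilon^{2\langle b,x\rangle}
=\frac{g^{2n}}{q}\,\gamma\big(\widehat{f^*}(-x)\big). \]
Since $f^*$ is bent and $g^{2n}=\pm q$, the sum in the lemma equals $\pm g^n\epsilon^j$ for some $j\in\F_p$. If
$f$, and hence $f^*$, is weakly regular, then the sign is independent of $x$. The terms for $a$ and $-a$ are equal,
so the sum is congruent to $1$ modulo $2\Z[\epsilon]$. The same holds for $g$. Therefore
$1-\epsilon^j\in 2\Z[\epsilon]$. For $j\ne 0$ the element $1-\epsilon^j$ divides the odd number $p$, so we must
have $j=0$. \hfill$\Box$\\[.5em]
Suppose that all components of $F:V\rightarrow W$ are dual-bent, and put
\[ w_x(a)=F(x+a)+F(x-a)-2F(x). \]
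By Lemma \ref{three}, for $\lambda\ne 0$ we have
\begin{equation}
\label{type}
\beta(\lambda,x):=\sum_{a\in V}\epsilon^{\langle\lambda,w_x(a)\rangle}=\pm g^n.
\end{equation}
We call the array $\beta$ the {\it type} of $F$. The type of a weakly regular function does not depend on $x$, so
the weakly regular functions have fewer than $2^M$ types altogether.

Let $P_x(w)$ be the probability that $w_x(a)=w$ for uniformly random $a\in V$. The distribution $P_x$ is determined
by the type, and Fourier inversion on $W$ gives
\begin{equation}
\label{flat}
P_x(w)\le \frac{1}{M}+\frac{1}{\sqrt{q}},\qquad \sum_{w\in W}\Big(P_x(w)-\frac{1}{M}\Big)^2=\frac{M-1}{Mq}.
\end{equation}
In particular $P_x(w)\le 2/M$ if $m\le n/2$. Since $P_x$ is not uniform, each pair of values $F(x+a)$, $F(x-a)$
carries a small amount of information about $F(x)$.

\section{Reconstructing functions from few values}
\label{sec3}

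In this section $p$ is any prime, $m\le n$ and $k\in\{1,2\}$. For $\varphi:V^k\rightarrow\R$ and
$\xi=(\xi_1,\ldots,\xi_k)\in V^k$ let
\[ \widetilde{\varphi}(\xi)=q^{-k}\sum_{a\in V^k}\varphi(a)
\epsilon^{-\langle\xi_1,a_1\rangle-\cdots-\langle\xi_k,a_k\rangle}, \]
and let $\rk\,\xi$ be the dimension of the span of $\xi_1,\ldots,\xi_k$. Means and variances refer to the uniform
distribution. For $B\ge 1$ we say that $\varphi$ is {\it $B$-bounded} if
\[ \sum_{\rk\,\xi=i}|\widetilde{\varphi}(\xi)|^2\le B^i\qquad\mbox{for } 1\le i\le k. \]
For $k=1$ this just says that $\Var\,\varphi\le B$. For a subspace $R$ of $V$, let $\varphi_R(z)$ be the average of
$\varphi$ over the coset $z+R^k$. Then $\varphi_R$ has the same mean as $\varphi$, and
\begin{equation}
\label{var}
\Var\,\varphi_R=\sum_{0\ne\xi\in(R^\perp)^k}|\widetilde{\varphi}(\xi)|^2.
\end{equation}

Part (i) of the next lemma is Chebyshev's inequality. Its failure probability is too large for a union bound over
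all of $W$. Part (ii) has a much weaker conclusion, but it fails so rarely that the union bound is possible.
\begin{lemma}
\label{sample}
Let $\varphi:V^k\rightarrow\R$ be $B$-bounded with mean $\mu$, let $K\ge 1$, and let $R$ be a uniformly random
subspace of $V$ of dimension $r$, where $p^r\ge 50BK$.
\begin{itemize}
\item[(i)] If $z\in V^k$ is uniform and independent of $R$, then $|\varphi_R(z)-\mu|\ge 1/2$ has probability at
most $8B/p^r$.
\item[(ii)] Let $j\ge 0$ be an integer. With probability at least $1-(2pn^2/K)^{j+1}$, the subspace $R$ is such
that $\varphi_R(z)\le\mu+1/2$ holds for a fraction at least $p^{-kj}/2$ of all $z\in V^k$.
\end{itemize}
\end{lemma}
{\it Proof.}
(i) A fixed subspace of dimension $i$ lies in $R^\perp$ with probability at most $p^{-ri}$. By $(\ref{var})$, the
expectation of $\Var\,\varphi_R$ is at most $B/p^r+(B/p^r)^2\le 2B/p^r$, and Chebyshev's inequality applies.

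(ii) Put $\rho=K/p^r\le 1/50$. For a subspace $H$ of $V$, let $\rk_H\,\xi$ be the dimension of the span of the
images of $\xi_1,\ldots,\xi_k$ in $V/H$, and define
\[ \Phi(H)=\sum_{\xi\ne 0}|\widetilde{\varphi}(\xi)|^2\rho^{\,\rk_H\xi}. \]
Then $\Phi$ increases with $H$, and $\Phi(0)\le 2B\rho\le 1/25$. By $(\ref{var})$ we have
$\Var\,\varphi_{H^\perp}\le\Phi(H)$.

We generate $R^\perp$ by vectors $\eta_1,\ldots,\eta_{n-r}$, each chosen uniformly outside the span of the previous
ones. Let $H_0=0$. If
\[ \Phi(H_{i-1}+\F_p\eta_i)\le(1+1/n)\,\Phi(H_{i-1}), \]
we put $H_i=H_{i-1}+\F_p\eta_i$. Otherwise we {\it reject} $\eta_i$ and put $H_i=H_{i-1}$.

Fix $\eta_1,\ldots,\eta_{i-1}$. When we add $\eta_i$ to $H_{i-1}$, the rank of $\xi$ drops by one if $\eta_i$ lies
in the span of $H_{i-1}$ and $\xi_1,\ldots,\xi_k$, and otherwise it is unchanged. This span has at most $p^{n-r+1}$
elements, and $\eta_i$ is uniform on a set of at least $q/2$ vectors. Hence the rank drops with probability at most
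$2p^{1-r}$, and the expected increase of $\Phi$ is at most
\[ 2p^{1-r}\rho^{-1}\Phi(H_{i-1})=\frac{2p}{K}\,\Phi(H_{i-1}). \]
By Markov's inequality, $\eta_i$ is rejected with conditional probability at most $2pn/K$. Consequently more than
$j$ rejections occur with probability at most $\binom{n}{j+1}(2pn/K)^{j+1}\le(2pn^2/K)^{j+1}$.

Suppose that there are at most $j$ rejections, and let $S=H_{n-r}^\perp$. Then $S$ contains $R$ with index at most
$p^j$, and $\Var\,\varphi_S\le (1+1/n)^n/25<1/8$. By Chebyshev's inequality, $\varphi$ has average at most
$\mu+1/2$ on at least half of the cosets of $S^k$. Each of these cosets is a union of at most $p^{kj}$ cosets of
$R^k$, and on one of them at least the average is at most $\mu+1/2$. \hfill$\Box$\\[.5em]
For $a=(a_1,\ldots,a_k)\in V^k$ we always put $a_0=-(a_1+\cdots+a_k)$. Let $\mathcal{F}$ be a family of functions
from $V$ to $W$. A {\it test with bound $B$} for $\mathcal{F}$ is a collection of functions
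$\tau_{x,y}:V^k\times W^{k+1}\rightarrow\R$, $x\in V$, $y\in W$, with the following property. For every
$F\in\mathcal{F}$, the function
\[ \varphi_{x,y}(a)=\tau_{x,y}\big(a;F(x+a_0),\ldots,F(x+a_k)\big) \]
is $B$-bounded, and its mean is $1$ if $y=F(x)$ and $0$ otherwise. Note that the $\tau_{x,y}$ are the same for all
$F\in\mathcal{F}$.
\begin{theorem}
\label{recon}
If $\mathcal{F}$ has a test with bound $B$, then $\log_p|\mathcal{F}|\le B\,p^{O(n^{2/3})}$.
\end{theorem}
{\it Proof.}
Put
\[ s=\lceil n^{2/3}\rceil,\quad j=\lceil 3n/s\rceil,\quad K=2n^2p^{s+1},\quad L=\lceil 6p^{2j}\ln q\rceil. \]
Then $L=p^{O(n^{1/3})}$, and
\begin{equation}
\label{small}
(2pn^2/K)^{j+1}\le q^{-3},\qquad (1-p^{-kj}/2)^L\le q^{-3}.
\end{equation}

We first build a random tree of affine subspaces. Choose a uniformly random ordered basis $e_1,\ldots,e_n$ of $V$.
A node is a pair $(I,v)$ with $I\subseteq\{1,\ldots,n\}$ and $v\in V$, and its points are those of
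$v+{\rm span}\{e_i:i\in I\}$. The root has $I=\{1,\ldots,n\}$ and a uniformly random $v$. For a node with $|I|=d$
put $r=d-(k+1)s$. If $p^r<50BK$, the node is a leaf. Otherwise we split $I$, by a fixed rule, into a set $I'$ of
size $r$ and sets $I_0,\ldots,I_k$ of size $s$. We denote the corresponding spans by $R$ and $X_0,\ldots,X_k$. We
then choose $L$ uniformly random shifts $z\in V^k$, and for each of them we create the $k+1$ children
\[ (I'\cup I_i,\;v+z_i),\qquad 0\le i\le k, \]
where $z_0=-(z_1+\cdots+z_k)$. All random choices are independent. The shape of the tree is not random. Its depth
is at most $n/s\le n^{1/3}$, so the number $N$ of nodes satisfies $N\le 2(3L)^{n/s}=p^{O(n^{2/3})}$. A leaf has
fewer than $50BKp^{3s}$ points.

Now fix $F\in\mathcal{F}$ and an inner node. Write a point of this node as $x=v+h+u_0+\cdots+u_k$ with $h\in R$ and
$u_i\in X_i$, and let $u=u_0+\cdots+u_k$. For a shift $z$ of the node put
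\[ a_i=z_i+(k+1)u_i-u,\qquad 0\le i\le k. \]
These vectors have sum $0$, and
\[ x+a_i+R=v+z_i+(k+1)u_i+R \]
is contained in the child $(I'\cup I_i,v+z_i)$. Hence for every $y\in W$, the average $(\varphi_{x,y})_R(a)$ can be
computed from the values of $F$ on the children. We {\it accept} $y$ at $x$ if this average exceeds $1/2$ for all
$L$ shifts. We call $x$ {\it faulty} at this node if the set of accepted values is not $\{F(x)\}$.

To estimate the probability that $x$ is faulty, fix the coordinates of $x-v$ with respect to the basis. The base
point of the root is uniform and independent of all other choices. Therefore $x$ is uniform, and independent of the
basis and of the shifts. Given $x$, the subspace $R$ is uniformly distributed. Given $x$ and the basis, the $L$
points $a\in V^k$ are uniform and independent. By Lemma \ref{sample}(i), the value $F(x)$ fails to be accepted with
probability at most $8LB/p^r$. By Lemma \ref{sample}(ii) and $(\ref{small})$, a fixed $y\ne F(x)$ is accepted with
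probability at most $2q^{-3}$. As $|W|\le q$, the expected number of faulty points of the node is at most
\[ p^d\big(8LBp^{-r}+2q^{-2}\big)\le 8LBp^{3s}+1. \]

It follows that for every $F\in\mathcal{F}$ there is an outcome of the random choices for which the set $S$,
consisting of all points of leaves and all faulty points of inner nodes, has size at most
\[ \sigma=N\big(50BKp^{3s}+8LBp^{3s}+1\big)=B\,p^{O(n^{2/3})}. \]
This outcome and the restriction of $F$ to $S$ determine $F$. Indeed, we can work from the leaves up to the root,
taking the given value at the points of $S$ and the unique accepted value at all other points. There are at most
$q^{n+1+2LN}$ outcomes, and at most $(q^2+1)^\sigma$ possibilities for $S$ together with the values on $S$. This
gives the claimed bound. \hfill$\Box$

\section{The number of vectorial bent functions}
\label{sec4}

We can now prove our main result. Let $N_p(n,m)$ be the number of weakly regular $(n,m)$-bent functions.
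\begin{theorem}
\label{main}
Let $p$ be odd. For $m\le n/2$ we have
\[ \log_p N_p(n,m)\le p^{\,n-m+O(n^{2/3})}, \]
and the same bound holds for the functions with dual-bent components of any one type. For even $n$,
\[ p^{n/2}\le\log_p N_p(n,n/2)\le p^{\,n/2+O(n^{2/3})}. \]
\end{theorem}
{\it Proof.}
Let $\mathcal{F}$ be the family of all functions with dual-bent components of a given type $\beta$. We take $k=1$
and define
\[ \Theta_x(w)=\frac{1}{M}\sum_{\lambda\ne 0}\overline{\beta(\lambda,x)}\,\epsilon^{\langle\lambda,w\rangle},\qquad
\varphi_{x,y}(a)=\frac{1}{M}+{\rm Re}\,\Theta_x\big(F(x+a)+F(x-a)-2y\big). \]
The argument of $\Theta_x$ is $w_x(a)+c$ with $c=2(F(x)-y)$. By $(\ref{type})$ and $|\beta(\lambda,x)|^2=q$, the
mean of $\varphi_{x,y}$ is
\[ \frac{1}{M}+\frac{1}{M}\sum_{\lambda\ne 0}\epsilon^{\langle\lambda,c\rangle}, \]
which is $1$ if $y=F(x)$ and $0$ otherwise. Parseval's identity gives $\sum_w|\Theta_x(w)|^2<q$. Hence by
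$(\ref{flat})$,
\[ \Var\,\varphi_{x,y}\le\sum_{w\in W}P_x(w)\,|\Theta_x(w+c)|^2\le\frac{2q}{M}. \]
Thus $\mathcal{F}$ has a test with bound $2q/M$, and Theorem \ref{recon} yields the bound for a single type. The
weakly regular functions have fewer than $2^M$ types, and $M\le q/M$. This proves the upper bounds.

For the lower bound let $Q=p^{n/2}$. For each of the $Q^Q$ functions $G:\F_Q\rightarrow\F_Q$, the function
$(x,y)\mapsto xy+G(y)$ from $\F_Q^2$ to $\F_Q$ has Maiorana-McFarland components, and these are weakly regular.
\hfill$\Box$
\begin{corollary}
\label{large}
For odd $p$ and $n/2<m\le n$ we have $\log_pN_p(n,m)\le p^{\,n/2+O(n^{2/3})}$.
\end{corollary}
{\it Proof.}
We may assume that $n\ge 2$. A weakly regular $(n,m)$-bent function is determined by three of its projections to
dimension $\lfloor n/2\rfloor$, with respect to fixed coordinates, and these are weakly regular bent functions.
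\hfill$\Box$\\[.5em]
Dual-bent components alone already lead to a smaller exponent than $n$, because the square of $\beta(\lambda,x)$
does not depend on the type.
\begin{proposition}
\label{db}
Let $p$ be odd and $m\le n/2$. The logarithm to base $p$ of the number of $(n,m)$-bent functions with dual-bent
components is at most $p^{\,n-m/4+O(\log n)}$.
\end{proposition}
{\it Proof.}
Let $r$ be minimal with $p^r\ge 100q/\sqrt{M}$. If $r>n$, then $M<10^4$ and the bound is trivial, so let $r\le n$.
For $x\in V$ and $y\in W$, let $\psi(a,b)$ be the indicator function of the equation
\[ F(x+a)+F(x-a)+F(x+b)+F(x-b)=4y, \]
that is, of $w_x(a)+w_x(b)+c=0$ with $c=4(F(x)-y)$. Put $\kappa=g^{2n}/q=\pm 1$. By $(\ref{type})$, the mean of
$\psi$ is $(1-\kappa/q)/M$ if $y\ne F(x)$, and it differs from this number by $\kappa/q$ if $y=F(x)$. In particular
$\Var\,\psi\le 2/M$. The conditional mean of $\psi$ given $a$ is $P_x(-c-w_x(a))$. By $(\ref{flat})$ its variance
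is at most $2/(Mq)$, and the same holds with $b$ in place of $a$.

Choose independent uniformly random subspaces $R,R'$ of dimension $r$. As in Lemma \ref{sample}(i), the average of
$\psi$ over a uniformly random coset of $R\times R'$ has variance at most
\[ \frac{2}{Mp^{2r}}+\frac{4}{Mqp^r}\le\frac{1}{16q^2}. \]
So with probability at least $3/4$ it is at distance less than $1/(2q)$ from the mean, and then it tells us whether
$y=F(x)$.

Write $V=R\oplus X_0\oplus X_1$ with $\dim X_i\le(n-r+1)/2$, and choose $z\in V$ uniformly. For $x\in R+u_0+u_1$,
$u_i\in X_i$, we use the coset $z+u_1-u_0+R$ for $a$. Then $x+a\in z+R+X_1$ and $x-a\in -z+R+X_0$. We proceed in
the same way, and independently, with $R'$ and $b$. In this way one trial serves all pairs $(x,y)$, and it uses
$F$ on four affine subspaces with at most $p^{(n+r+1)/2}\le 10pqM^{-1/4}$ points each. By Hoeffding's inequality
there are $O(\log q)$ trials whose majority answer is correct for all $(x,y)$. These trials and the values which
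they use determine $F$. \hfill$\Box$\\[.5em]
In characteristic $2$ there is no analogue of Lemma \ref{three}, but we can use tests with $k=2$. Recall that for
odd $n$, a function $F:\F_2^n\rightarrow\F_2^n$ is {\it almost bent} if all Walsh coefficients of its components
lie in $\{0,\pm 2^{(n+1)/2}\}$.
\begin{theorem}
\label{boolean}
The binary logarithm of the number of Boolean $(n,m)$-bent functions is at most $2^{\,n-m/2+O(n^{2/3})}$. The
binary logarithm of the number of almost bent functions on $\F_2^n$ is at most $2^{\,n/2+O(n^{2/3})}$.
\end{theorem}
{\it Proof.}
Let $k=2$, so that $a_0=a_1+a_2$. We call $a$ {\it proper} if $a_0,a_1,a_2$ are all nonzero, and we put
$\Sigma(a)=F(x+a_0)+F(x+a_1)+F(x+a_2)$. The elements of $V^2$ of rank one are $(\xi,0)$, $(0,\xi)$ and $(\xi,\xi)$
with $\xi\ne 0$. Hence $\sum_{\rk\,\xi=1}|\widetilde{\varphi}(\xi)|^2$ is the sum of the variances of the
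conditional means of $\varphi$ given $a_1$, given $a_2$ and given $a_0$. Our functions $\varphi$ will be symmetric
in $a_0,a_1,a_2$, so these three variances are equal.

First let $F$ be $(n,m)$-bent. Put $T(0)=M-1$ and $T(w)=-1$ for $w\ne 0$. Define $\psi(a)=T(\Sigma(a)+y)$ if $a$ is
proper, $\psi(a)=0$ otherwise, and
\[ \varphi_{x,y}=\frac{1}{M}-\frac{q^2}{2M(q-1)}\,\psi. \]
For fixed $a_1\ne 0$ the function $a_2\mapsto\Sigma(a)$ is balanced. Thus $T(\Sigma(a)+y)$ has mean $0$ and mean
square $M-1$ as a function of $a_2$. At each of the two improper values $a_2\in\{0,a_1\}$ it equals
$T_0=T(F(x)+y)$. The conditional mean of $\varphi_{x,y}$ given $a_1$ is therefore
\[ \frac{1}{M}+\frac{qT_0}{M(q-1)}\quad\mbox{if } a_1\ne 0,\qquad\frac{1}{M}\quad\mbox{if } a_1=0. \]
Consequently the mean of $\varphi_{x,y}$ is $(1+T_0)/M$, which is $1$ for $y=F(x)$ and $0$ otherwise. The
frequencies of rank one contribute at most $3/(q-1)\le 1$, and
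\[ \Var\,\varphi_{x,y}\le\frac{q^4(M-1)}{4M^2(q-1)^2}\le\frac{q^2}{M}. \]
So we have a test with bound $q/\sqrt{M}$.

Now let $F$ be almost bent and $n\ge 3$. By van Dam and Fon-Der-Flaass \cite{vdf}, the equation $\Sigma(a)=y$ has
$3q-2$ solutions if $y=F(x)$, and $q-2$ solutions otherwise. The $3q-2$ improper $a$ satisfy $\Sigma(a)=F(x)$.
Hence the number of proper solutions is $0$ and $q-2$, respectively. Let $\psi$ be the indicator function of the
proper solutions, and put $\varphi_{x,y}=1-q^2\psi/(q-2)$. This function has the required mean, and its variance is
at most $q^2/(q-2)\le 2q$. Almost bent functions are APN, so for fixed $a_1$ there are at most two proper
solutions. The conditional mean given $a_1$ thus lies in an interval of length $2q/(q-2)\le 8/3$, and the
frequencies of rank one contribute less than $6$. So we have a test with bound $3\sqrt{q}$.

In both cases the claim follows from Theorem \ref{recon}. \hfill$\Box$

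\section{Planar functions}
\label{sec5}

Let $p$ be odd and $W=V$. Dembowski and Ostrom \cite{do} asked whether all planar functions are quadratic. The
Coulter-Matthews functions \cite{cm} show that this fails for $p=3$, and for $p\ge 5$ the question is open. A
positive answer would leave at most $p^{O(n^3)}$ planar functions. We show that a bound of similar strength holds
for every odd $p$ once the type is prescribed.
\begin{theorem}
\label{planar}
Let $L=\lceil 5\ln q\rceil$. The number of planar functions on $V$ with dual-bent components of a given type is at
most
\[ q^{(p+1)(2L)^{\lceil\log_2 n\rceil}}. \]
For fixed $p$ this is $p^{n^{O(\log n)}}$.
\end{theorem}
{\it Proof.}
Let $F$ be such a function, and let $\nu_x(w)=qP_x(w)$ be the number of $a$ with $w_x(a)=w$. If $w_x(a)=w_x(b)$,
then $F(x+a)-F(x+b)=F(x-b)-F(x-a)$, and planarity gives $b=\pm a$. Hence $\nu_x(0)=1$ and $\nu_x(w)\in\{0,2\}$ for
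$w\ne 0$. The support $E_x$ of $\nu_x$ is determined by the type. For $c\ne 0$, equation $(\ref{type})$ gives
\[ \sum_{w\in V}\nu_x(w)\nu_x(w+c)=\frac{1}{q}\Big(q^2+q\sum_{\lambda\ne 0}\epsilon^{\langle\lambda,c\rangle}\Big)=q-1. \]
The number of $a$ with $w_x(a)+c\in E_x$ is therefore $(q-1+\nu_x(-c))/2\le 2q/3$. It follows that the condition
\begin{equation}
\label{check}
F(x+a)+F(x-a)-2y\in E_x
\end{equation}
holds for all $a$ if $y=F(x)$, and for at most two thirds of all $a$ otherwise.

Let $N(d)$ be the largest number of different restrictions which the functions of the given type have to one affine
subspace of dimension at most $d$. Clearly $N(1)\le q^p$. For $d\ge 2$ write such a subspace as
$X=v+(X_0\oplus X_1)$ with $\dim X_i\le\lceil d/2\rceil$, and choose $L$ shifts $z\in V$ uniformly and
independently. For $x=v+u_0+u_1$, $u_i\in X_i$, we check $(\ref{check})$ with $a=z+u_1-u_0$ for each shift $z$.
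Here $x+a\in v+z+X_1$ and $x-a\in v-z+X_0$. A fixed $y\ne F(x)$ passes all checks with probability at most
$(2/3)^L<q^{-2}$. So there are shifts for which no wrong value passes at any $x\in X$. These shifts and the
restrictions of $F$ to $2L$ affine subspaces of dimension at most $\lceil d/2\rceil$ determine $F$ on $X$. Hence
\[ N(d)\le q^L\,N(\lceil d/2\rceil)^{2L}. \]
For $h(d)=1+\log_qN(d)$ this implies $h(d)\le 2L\,h(\lceil d/2\rceil)$. As $h(1)\le p+1$, the theorem follows.
\hfill$\Box$
\begin{remark}
If $F$ is weakly regular, then $E=E_x$ does not depend on $x$, and $E$ determines the type. By $(\ref{type})$, the
set $E\setminus\{0\}$ is a skew Hadamard difference set or a partial difference set of Paley type. For quadratic
$F$ this is, up to a scalar, the set studied in \cite{wqwx}. Theorem \ref{planar} says that for fixed $p$, each
such set comes from at most $p^{n^{O(\log n)}}$ weakly regular planar functions. By Corollary \ref{large} there
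are at most $\exp(q^{1/2+o(1)})$ weakly regular planar functions in total, as $n\rightarrow\infty$.
\end{remark}
It is not known whether all planar functions have dual-bent components. For completeness we add a bound which
needs no assumption. It adapts the sampling argument which Ruzsa \cite{ru} used to find small maximal Sidon sets.
\begin{proposition}
\label{allplanar}
There are at most $\exp\big(O(q^{2/3}\log^{4/3}q)\big)$ planar functions on $V$.
\end{proposition}
{\it Proof.}
Let $D\subset V\times V$ be the graph of a planar function. Every element of $V\times V$ with nonzero first
coordinate is a difference of two points of $D$ in exactly one way. In particular a sum of two points of $D$
determines these points up to order. For $S\subseteq D$ this gives $(S+S-S)\cap D=S$.

Let $v\notin D$. Then $v=d_1+d_2-d_0$ holds for $q-1$ triples in $D^3$, one for each $d_1$ whose first coordinate
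differs from that of $v$. A point of $D$ occurs in these triples at most once as $d_1$, once as $d_2$, and twice as
$d_0$. So we can select $(q-1)/10$ or more of them which are pairwise disjoint. Put $\theta^3=30\ln q/(q-1)$. We
may assume that $\theta\le 1$. Let $S$ contain each point of $D$ independently with probability $\theta$. Then
$v\notin S+S-S$ has probability at most $q^{-3}$. Hence there is a set $S\subseteq D$ with $|S|\le 2\theta q$ such
that $S+S-S$ contains all $v\notin D$. Now $D$ is the union of $S$ and the complement of $S+S-S$, and there are at
most $(q^2+1)^{2\theta q}$ choices for $S$. \hfill$\Box$

\section{Concluding remarks}

The identity in Lemma \ref{three} turns the bentness of the dual into a local constraint on the function itself.
With many components this constraint is very strong. For weakly regular $(n,n/2)$-bent functions in odd
characteristic it shows that the Maiorana-McFarland class already has the right size on the doubly logarithmic
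scale. To our knowledge, no matching exponents were previously known for a class of bent functions which is defined
by its Walsh spectrum alone.

Our bounds improve the exponent $n$ only when $m$ is large, and they say nothing new for $m=1$. For Boolean
$(n,n/2)$-bent functions the exponent lies between $n/2$ and $3n/4$, up to $o(n)$. In odd characteristic we have
no comparable bound for functions with components of the kind constructed in \cite{cmp}, except in the planar
case. It would be interesting to know whether such functions can be substantially more numerous than the weakly
regular ones. For $m=n/2$, Theorem \ref{main} shows that any family whose size has logarithm at least
$p^{(1/2+\delta)n}$, with fixed $\delta>0$, would consist almost entirely of functions which are not weakly regular.

\end{document}
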